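\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Folded Supersymmetry with Only Singlet Top Partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a five dimensional theory in which the top loop is cancelled at low energies by six complex scalars that are neutral under the whole Standard Model gauge group. Every new state of the top sector with color or electroweak charge lies at the compactification scale. The known models of singlet scalar partners require either light electroweak doublets and a coincidence between two masses, or a hidden Higgs field that mixes with the observed one. Here none of these is needed. The one loop top sector contribution to the Higgs potential vanishes for all values of the Higgs field. We show that orbifold boundary conditions which preserve a supersymmetry on each brane cannot give this spectrum, and that the boundary conditions we use are the unique minimal choice in a specified class. We also calculate the singlet masses and the leading corrections from the brane where supersymmetry is broken.
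\end{abstract}

\maketitle

\section{Introduction}

Two results from the LHC constrain any natural theory of the weak scale:
\begin{itemize}
\item the couplings of the 125 GeV Higgs boson agree with the Standard Model (SM), and
\item no colored partner of the top quark has been found at masses up to about a TeV.
\end{itemize}
They motivate theories in which the top loop is cancelled by particles that are hard to produce and that leave the Higgs couplings almost unchanged. A review is given in \cite{review}.

In twin Higgs theories \cite{twin} the partners are SM singlet fermions, and the Higgs couplings are modified at tree level. In folded supersymmetry, introduced by Burdman, Chacko, Goh and Harnik \cite{BCGH}, the partners are colorless scalars. They obtain their couplings from a copy of the top superpotential, and so they include light electroweak doublets. The same is true of later versions of the idea \cite{CL,twist,GNT}.

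The most elusive possibility is a set of SM singlet scalars,
\begin{equation}
\label{eft}
-{\cal L}=(\lambda_t Hqu+{\rm h.c.})+\lambda_t^2|H|^2\sum_{i=1}^{6}|s_i|^2 .
\end{equation}
This effective theory is a standard benchmark for future colliders \cite{CEM,CLMT,CS}. We know of two completions, and each adds something that is not present in Eq.~(\ref{eft}).

The tripled top model \cite{TT} has two hidden copies of the top sector. It needs hidden doublet supermultiplets with mass $\omega$ below about a TeV, because $\delta m_H^2\simeq-(3\lambda_t^2/8\pi^2)\,\omega^2\ln(M^2/\omega^2)$, where $M$ is the stop mass. Its singlets are light only if a soft mass nearly cancels a supersymmetric mass. In the variant \cite{TT2} the doublet fermions are heavy, but the light scalar partners are then doublets. The hyperbolic Higgs \cite{hyp} has no light charged partners. It obtains Eq.~(\ref{eft}) by mixing the Higgs with a hidden Higgs field of expectation value $v_{\cal H}$, which shifts the Higgs couplings at order $v^2/v_{\cal H}^2$. Its completion requires a new U(1) gauge interaction and is tuned at about the percent level.

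Can Eq.~(\ref{eft}) be obtained without light doublets, without a mass coincidence and without a hidden Higgs? In this paper we show that it can. We give boundary conditions on an interval of length $\pi R$ for which the only massless scalars of the top sector are the six singlets, the new charged states start at $1/2R$, and the one loop top sector potential vanishes identically.

The construction uses several known ingredients. The five dimensional setting is that of \cite{BCGH}. The use of three sectors, with hypercharges chosen to make the hidden SU(2) singlets neutral, comes from \cite{TT}. That a soft mass for a Dirac partner prevents an F-term from decoupling is the idea behind the Dirac NMSSM \cite{LMRT}. Hypermultiplets with both scalars vanishing on one brane were used for the ordinary top quark in \cite{AHNSW}. What is new is that this last boundary condition, applied to hidden doublets, makes them heavy while keeping the full quartic coupling, and that the resulting threshold corrections can be made to cancel exactly.

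The result has limits. As in \cite{BCGH}, the cancellation holds at one loop, and the supersymmetric Higgs sector, including the Higgsinos, remains light. Unlike in \cite{BCGH}, one of the branes is not supersymmetric. The operators on it can be small in a technically natural way, but no symmetry relates them. We calculate their effect.

Section~\ref{mech} explains the obstruction to heavy doublets and the mechanism that avoids it. Section~\ref{top} applies the mechanism to the top sector, and section~\ref{model} embeds it in a three generation model. The loop calculations are in the appendix.

\section{Singlet Partners with Heavy Doublets}
\label{mech}

\subsection{A Four Dimensional Example}

Consider a hidden doublet $Q$, its Dirac partner $Q^c$ and a singlet $U$, each with three hidden colors, and
\begin{equation}
W=\lambda_tHQU+MQQ^c .
\end{equation}
Let $s$ and $\phi^c$ be the scalars in $U$ and $Q^c$, and give $\phi^c$ a soft mass $m$. The potential contains $|\lambda_tHs+M\phi^c|^2+m^2|\phi^c|^2$. Eliminating $\phi^c$ leaves
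\begin{equation}
V=\frac{m^2}{M^2+m^2}\,\lambda_t^2|H|^2|s|^2 .
\end{equation}
For $m=0$ the quartic disappears along with the doublet. For $m\gg M$ it survives, as in \cite{LMRT}.

This alone does not allow the doublet to be heavy. In a Higgs background $h$, the Euclidean determinant of the $(s,\phi^c)$ system is $p^2(p^2+M^2+m^2)+\lambda_t^2h^2(p^2+m^2)$. All other Higgs-dependent terms are independent of $m$, and the total vanishes at $m=0$. Expanding to order $h^2$ and integrating over $p$ gives
\begin{equation}
\label{threshold}
\delta m_H^2=\frac{3\lambda_t^2}{16\pi^2}M^2\ln\left(1+\frac{m^2}{M^2}\right).
\end{equation}
This has the opposite sign to the correction from heavy colored stops. We therefore look for a setting in which the two are tied together.

\subsection{An Obstruction in Five Dimensions}
\label{obstruction}

Take a flat interval $0\le y\le L=\pi R$, with the Higgs superfield $H$ at $y=0$. A bulk hypermultiplet consists of chiral superfields $\Phi=(\phi,\psi)$ and $\Phi^c=(\phi^c,\psi^c)$ \cite{AGW}. One copy of the top sector has the Lagrangian
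\begin{align}
\label{L5}
{\cal L}={}&\sum_{\Phi=Q,U}\int_0^L\!dy\,\Big[\int\! d^4\theta\,(\Phi^\dagger\Phi+\Phi^{c\dagger}\Phi^c)\nonumber\\
&\qquad\qquad+\Big(\int\! d^2\theta\,\Phi^c\partial_y\Phi+{\rm h.c.}\Big)\Big]\nonumber\\
&+\Big[\int\! d^4\theta\,(z_QQ^\dagger Q+z_UU^\dagger U)\nonumber\\
&\qquad\qquad+\Big(\int\! d^2\theta\,\lambda_5HQU+{\rm h.c.}\Big)\Big]_{y=0}.
\end{align}
Bulk masses are forbidden by the reflection symmetry of the bulk. The brane kinetic coefficients $z_{Q,U}\ge0$ are arbitrary. Set $\eta=\lambda_5h$, which we take to be real, and keep the component of $Q$ that couples to $h$. Eliminating the auxiliary fields gives the scalar potential
\begin{align}
\label{V5}
V={}&\sum_{\Phi=Q,U}\int_0^L\!dy\left(|\partial_y\phi_\Phi|^2+|\partial_y\phi_\Phi^c|^2\right)\nonumber\\
&+\left[\frac{|\phi_Q^c-\eta\phi_U|^2}{z_Q}+\frac{|\phi_U^c-\eta\phi_Q|^2}{z_U}\right]_{y=0}.
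\end{align}
When $z\to0$ the brane terms become constraints. At $y=L$ we impose boundary conditions directly on the component fields.

Suppose that these are orbifold conditions which preserve some ${\cal N}=1$ supersymmetry, not necessarily the one preserved at $y=0$. We allow any Scherk-Schwarz twist \cite{SS}, and any number $n$ of hypermultiplets with the charges of $Q$, mixed in any way. The scalars $(\phi,\phi^{c*})$ span a complex vector space of dimension $2n$. At each brane they are restricted to a subspace, $N_0$ or $N_L$, on which they obey Neumann conditions. A supersymmetric brane keeps one of the two chiral multiplets in each hypermultiplet, so both subspaces have dimension $n$. Hence
\begin{equation}
\label{index}
\dim(N_0\cap N_L)=2n-\dim(N_0+N_L).
\end{equation}
The left side counts the massless doublet scalars.

A constant singlet field shifts $N_0$ by a vector proportional to $\eta\phi_U$. If there are no massless doublets, Eq.~(\ref{index}) shows that $N_0+N_L$ is the whole space. The shifted $N_0$ then intersects $N_L$. A constant doublet field at the intersection satisfies both boundary conditions and costs no energy at order $|\eta\phi_U|^2$, so the quartic in Eq.~(\ref{eft}) vanishes.

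Thus, in this class of theories, a singlet obtains a quartic from the Yukawa coupling only if a doublet scalar is massless at tree level. To avoid this conclusion we need $\dim N_L<n$.

\subsection{The Underlying Mechanism}

We therefore choose the conditions at $y=L$ independently for the two scalars and the fermion. Label a hypermultiplet by three signs $(a,b,f)$:
\begin{equation}
\label{labels}
\begin{array}{c|cc}
 & + & -\\ \hline
a&\ \partial_y\phi=0\ &\ \phi=0\\
b&\ \phi^c=0\ &\ \partial_y\phi^c=0\\
f&\ \psi^c=0\ &\ \psi=0
\end{array}
\end{equation}
At $h=0$ there is a massless scalar exactly when $a=+$, and a massless fermion exactly when $f=+$. The choice $a=b=f$ preserves the supersymmetry of the Higgs brane. The choice $a=b=-f$ preserves the opposite one, and is the choice made in \cite{BCGH}.

The additional case we need is $(-,+,-)$. It results from adding a large boundary soft mass for $\phi^c$ to the supersymmetric multiplet $(-,-,-)$. It has no massless component. However, $\phi_Q^c$ is now held at zero at $y=L$. Minimizing Eq.~(\ref{V5}) over its linear profile gives $\eta^2|\phi_U|^2/(L+z_Q)$. In terms of the normalized zero mode $s=\sqrt{L+z_U}\,\phi_U$ this is
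\begin{equation}
\label{quartic}
V=\lambda_t^2|H|^2|s|^2,\qquad
\lambda_t^2=\frac{\lambda_5^2}{(L+z_Q)(L+z_U)} .
\end{equation}
The same $\lambda_t$ is the Yukawa coupling of two fermion zero modes, as required by Eq.~(\ref{eft}).

To control the threshold corrections we need the one loop potential for general labels. The Higgs couples the fields in three separate blocks: $(\phi_Q,\phi_U^c)$, $(\phi_Q^c,\phi_U)$, and the fermions. In appendix~\ref{loops} we show that one sector contributes
\begin{equation}
\label{master}
V_1=3\int\!\frac{d^4p}{(2\pi)^4}
\left[\ell_{a_Qb_U}+\ell_{b_Qa_U}-2\ell_{f_Qf_U}\right],
\end{equation}
where
\begin{gather}
\ell_{\alpha\beta}=\ln\left(1+\eta^2G_Q^\alpha G_U^\beta\right),\nonumber\\
G_\Phi^+=\frac1{\tanh pL+z_\Phi p},\quad
G_\Phi^-=\frac1{\coth pL+z_\Phi p}.
\label{G}
\end{gather}
The integral converges exponentially. Its expansion to order $h^2$ at $z=0$ agrees with \cite{AHNSW}.

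Only four functions $\ell_{\alpha\beta}$ can occur, whether or not the brane at $y=L$ is supersymmetric. The cancellation is therefore a counting problem, with the following rules.
\begin{itemize}
\item Take several copies of Eq.~(\ref{L5}), related by a permutation symmetry of the bulk and the Higgs brane.
\item Choose the labels $a$ and $f$ to give the desired massless fields.
\item Choose the remaining labels so that each pair $\alpha\beta$ occurs twice as often among the scalar blocks as among the fermion blocks.
\end{itemize}

\section{Application to the Top Sector}
\label{top}

\subsection{Choice of Boundary Conditions}

We take a visible sector $A$ and two hidden sectors $B$ and $C$, each with its own SU(3) color group. The permutation symmetry makes $\lambda_5$, $z_Q$ and $z_U$ the same in all three. The hidden doublets have hypercharge $-1/2$, so that $U_B$ and $U_C$ are SM singlets. The boundary conditions, and the resulting terms in Eq.~(\ref{master}), are
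\begin{equation}
\label{solution}
\begin{array}{c|cc|l}
 &Q&U&\ \text{integrand}\\ \hline
A&(-,-,+)&(-,-,+)&\ 2\ell_{--}-2\ell_{++}\\
B&(-,+,-)&(+,+,-)&\ \ell_{-+}+\ell_{++}-2\ell_{--}\\
C&(-,+,-)&(+,+,+)&\ \ell_{-+}+\ell_{++}-2\ell_{-+}
\end{array}
\end{equation}
The last column sums to zero. We obtain our main result,
\begin{equation}
\label{main}
V_1^A(h)+V_1^B(h)+V_1^C(h)=0
\end{equation}
for all $h$, $\lambda_5$, $z_Q$, $z_U$ and $R$.

At $h=0$ the massless fields are the SM quarks, two hidden color triplets of scalars $s_B$ and $s_C$, and one hidden color triplet of Weyl fermions in $U_C$. All the new massless fields are SM singlets. The six scalars have the coupling (\ref{quartic}), while the new fermions have no renormalizable coupling to the Higgs. This is the effective theory (\ref{eft}).

The cancellation can also be seen in the spectrum. Set $z_{Q,U}=0$ and $\vartheta=\arctan\eta$. The nonzero masses in the three types of block are
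\begin{equation}
\label{spectrum}
\begin{array}{lll}
++:&\ |n\pi+\vartheta|/L,&\ n\in\mathbb Z,\\
--:&\ |(n+\tfrac12)\pi+\vartheta|/L,&\ n\in\mathbb Z,\\
-+:&\ n\pi/2L,&\ n\ge1 .
\end{array}
\end{equation}
The top quark tower, which starts at $m_t=\vartheta/L$, is degenerate with the towers of $s_B$ and $s_C$. The fermions of $B$ are degenerate with the colored stops. The massive fermions of $C$ are degenerate with the remaining scalars of $B$ and $C$. At $h=0$ every new state with SM charge has mass at least $1/2R$. The doublet masses and the stop masses are set by the same length, which is why the analog of Eq.~(\ref{threshold}) cancels with no parameter adjusted.

\subsection{Uniqueness}

Consider any number of copies of Eq.~(\ref{L5}) with conditions of the form (\ref{labels}). We require massless quarks, no massless squarks and no massless hidden doublets. This fixes $a=-$, $f=+$ for $Q_A$ and $U_A$, and $a=f=-$ for every hidden $Q$. We also require the total integrand to vanish for $z_Q\ne z_U$, since no symmetry relates these two parameters.

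For $z_Q\neq z_U$ the four products $G_Q^\alpha G_U^\beta$ are distinct, so the $\ell_{\alpha\beta}$ are linearly independent functions of $\eta$. Each coefficient must vanish separately.

The top quark supplies $-2\ell_{++}$. A hidden sector supplies one $\ell_{++}$ if $b_Q=a_U=+$, and none otherwise. At least two hidden sectors are therefore needed. We take exactly two, and then both have $b_Q=a_U=+$. The function $\ell_{+-}$ can only appear with a positive coefficient, so $b=-$ for $Q_A$. The coefficient of $\ell_{-+}$ vanishes when
\begin{equation}
\label{count}
\#\{b_U=+\text{ in }A,B,C\}=2\,\#\{f_U=+\text{ in }B,C\}.
\end{equation}
The coefficient of $\ell_{--}$ then vanishes too, because the four coefficients sum to zero.

Finally we require $a=b$ for the singlet multiplets, so that a local supersymmetry protects the light scalars from divergent gauge corrections at one loop. The left side of Eq.~(\ref{count}) is then 2 or 3. It must be even, so $b=-$ for $U_A$, and exactly one hidden sector has $f_U=+$. Up to exchanging $B$ and $C$, this is Eq.~(\ref{solution}).

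\subsection{Sensitivity to the Ultraviolet}
\label{UV}

The kinetic terms on the Higgs brane, which are renormalized by the top Yukawa coupling, are included exactly in Eq.~(\ref{main}). It remains to consider operators at $y=L$. The boundary conditions preserve a U(1)$_R$ symmetry and a phase rotation of each hypermultiplet. We impose these on the brane, and they forbid mixing between different fields. Two kinds of quadratic operator remain at the lowest orders.

The first is a boundary mass $\kappa|\phi|^2$ for a Neumann scalar. For the two light triplets write $\kappa=m_0^2L$. Appendix~\ref{loops} gives the exact one loop effect. For $m_0L\ll1$ it is
\begin{equation}
\label{soft}
\delta m_H^2=-\frac{3\lambda_t^2}{8\pi^2}\,m_0^2\left[3-\ln(4m_0^2L^2)\right].
\end{equation}
This depends on the heavy scale only through a logarithm.

The second kind consists of boundary kinetic terms and of departures from the Dirichlet limit. To first order, each replaces $L$ by $L+\delta$ in the propagator $G$ of one field. Here $\delta$ is the kinetic coefficient, or the inverse of the large boundary mass. At $z=0$ a block with shifts $\delta_Q$ and $\delta_U$ contributes
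\begin{equation}
\label{irrelevant}
\delta m_H^2=\frac{3\lambda_t^2\,\sigma}{8\pi^2L^3}\times
\begin{cases}
-3\zeta(3)(\delta_Q+\delta_U)&(++)\\
\frac94\zeta(3)(\delta_Q+\delta_U)&(--)\\
\frac{93}{32}\zeta(5)(\delta_Q-\delta_U)&(-+)
\end{cases}
\end{equation}
with $\sigma=1$ for scalars and $\sigma=-2$ for fermions.

Small values of $\kappa$ and $\delta$ are technically natural. Without gauge couplings the theory is free away from $y=0$, and by locality these operators need no counterterms at any order in $\lambda_5$. Gauge loops do generate them, and we estimate their size in the next section.

\section{A Realistic Model}
\label{model}

The bulk gauge group is
\begin{equation}
{\rm SU(3)}_A\times{\rm SU(3)}_B\times{\rm SU(3)}_C\times{\rm SU(2)}_L\times{\rm U(1)}_Y .
\end{equation}
The SU(3)$_C$ vector multiplet has supersymmetric boundary conditions. The others have the Scherk-Schwarz conditions of \cite{BCGH}, with gauginos of mass $1/2R$. All visible quarks and leptons are of type $(-,-,+)$. The doublets $H=H_u$ and $H_d$ live at $y=0$. We keep the Higgs sector of \cite{BCGH}, in which a brane singlet supplies the $\mu$ term and an additional quartic coupling.

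Each hidden sector contains three generations of $Q$, $U$ and $D$. There are no hidden leptons. The third generation $U_B$ and $U_C$ obey the conditions in Eq.~(\ref{solution}). Every other hidden hypermultiplet is of type $(-,+,-)$ and has no zero mode. A hidden generation has hypercharges $(Y,-Y-\frac12,-Y+\frac12)$ for $(Q,U,D)$, and for the three generations we choose
\begin{equation}
Y_B=(\tfrac12,\tfrac12,-\tfrac12),\qquad Y_C=(\tfrac12,-\tfrac12,-\tfrac12).
\end{equation}
All hidden electric charges are then integers. As in \cite{TT}, hypercharge breaks the permutation symmetry, which affects Eq.~(\ref{main}) at two loops. It also forbids some hidden copies of the flavor mixing couplings, which we place in the small down-type Yukawa matrix.

The anomaly on each brane is half that of the bulk fermions which do not vanish there, plus that of the brane fermions \cite{anomaly}. For one hidden generation the SU(3)$^3$, SU(3)$^2$U(1) and gravitational anomalies vanish. The SU(2)$^2$U(1) and U(1)$^3$ anomalies are proportional to $Y$, and the six values of $Y$ sum to zero. The only remainder is an SU(3)$_C^3$ anomaly at $y=L$, due to the opposite fermion condition for $U_C$. We cancel it with a SM singlet chiral triplet $X$ on that brane.

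A superpotential term $XU_C$ gives the light fermions a Dirac mass. Its effect on $m_H^2$ is a loop factor times the square of this mass, and is negligible for a mass of tens of GeV. Small soft masses for the $X$ scalar and the $C$ gluino can be added on the same brane. Hypercharge is traceless within each type of scalar boundary condition, so at $z=0$ no Fayet-Iliopoulos term arises at one loop.

The squared masses of the singlet scalars, to first order in $m_0^2$ and at $z=0$, are
\begin{align}
\label{masses}
m_{s_B}^2&=m_0^2+\frac{K}{\pi^4R^2}\left(\frac{\lambda_t^2}{8}+\frac{g_3^2}{3}\right),\nonumber\\
m_{s_C}^2&=m_0^2+\frac{K}{\pi^4R^2}\,\frac{\lambda_t^2}{8},
\end{align}
where $K=7\zeta(3)/4$. The Yukawa term is derived in appendix~\ref{loops}. The one loop gauge graphs for $s_B$ involve the same fields and boundary conditions as in \cite{DPQ,BCGH}, from which we take their value. Those for $s_C$ cancel by supersymmetry. Both squared masses are positive for $m_0^2\geq0$.

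The electroweak contribution to the Higgs mass is also unchanged from \cite{BCGH},
\begin{equation}
\label{gauge}
\delta m_H^2|_{\rm gauge}=K\,\frac{3g_2^2+g_1^2}{16\pi^4R^2}\simeq\frac{0.0018}{R^2}.
\end{equation}
It was argued in \cite{twist} that this positive term prevents radiative electroweak breaking in the original model. The remedy proposed there lowers the masses of the colored states. Here Eq.~(\ref{soft}) supplies a negative term without changing them. For $\lambda_t\simeq0.9$ it overcomes Eq.~(\ref{gauge}) when $m_0$ is near $0.14/R$.

The remaining numbers in this section are estimates. We use naive dimensional analysis \cite{NDA}, with the cutoff $\Lambda\simeq4/R$ of \cite{BCGH} and $g_5^2=g_3^2L$.

Every bulk Neumann scalar in the model belongs to a hypermultiplet that shares a local supersymmetry with all the vector multiplets it couples to. A divergent $\kappa$ therefore first appears at two loops. Each hidden sector has eleven triplets of type $(-,+,-)$, so for the singlets
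\begin{equation}
|\delta\kappa|\sim\frac43\cdot\frac{11}{2}\,\frac{g_5^4\Lambda^3}{(16\pi^2)(24\pi^3)} .
\end{equation}
This corresponds to $m_0\sim0.1/R$. Thus $m_0$ is a free parameter, and the value needed for electroweak breaking is of its natural size.

The shifts $\delta$ are generated at one loop, with $\delta/L\sim g_3^2\ln(\Lambda L)/16\pi^2\sim0.02$. Adding the eighteen terms of Eq.~(\ref{irrelevant}) in quadrature gives $|\delta m_H^2|\sim0.07\,\lambda_t^2(\delta/L)/R^2$, which is then smaller than Eq.~(\ref{gauge}). We assume that the shifts are no larger than this radiative size. If they were instead uncorrelated and of order $1/\Lambda$, about a quarter of the uncancelled top loop would remain.

For $1/R=7$ TeV the singlet partners lie near 1 TeV. The squarks, the gluino and all hidden states with electroweak charge start at 3.5 TeV. At the same radius, the formulas of \cite{BCGH} give folded squark doublets near 850 GeV and folded sleptons between about 200 and 300 GeV. The tuning measure used there, $m_h^2/2|\delta m_H^2|$, is about $9\%$ for the loop corrections above. We have not calculated the full two loop potential, fitted the Higgs sector to $m_h=125$ GeV, or studied the cosmology.

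Below the compactification scale the partners are produced mainly through the Higgs. The Drell-Yan production of charged quirks and squirks, which is the main signal of \cite{BCGH,TT}, requires a partonic energy above $1/R$. The remaining probes of the partners are the loop correction to $e^+e^-\to Zh$ \cite{CEM}, off-shell Higgs production \cite{CLMT}, and rare Higgs and $Z$ decays to hidden hadrons.

\section{Conclusions}

The cancellation of the top loop in folded supersymmetry can be carried out by light scalars with no SM charge at all. It does not require light doublets in the top sector, a coincidence of masses or a hidden Higgs. In the orbifold theories considered here, the doublets can be removed only if supersymmetry is broken on the distant brane. With three sectors the one loop potential still vanishes exactly. The absence of light charged quirks, together with the absence of Higgs mixing, would therefore not exclude scalar top partners.

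\appendix

\section{Radiative Corrections on the Interval}
\label{loops}

\subsection{The One Loop Potential}

The Higgs appears only at $y=0$. We may therefore integrate out the interior at fixed boundary values, which produces a determinant independent of $h$. For a scalar of Euclidean momentum $p$ the classical solution is proportional to $\cosh p(L-y)$ in the Neumann case and to $\sinh p(L-y)$ in the Dirichlet case. Its action is
\begin{equation}
\int_0^L\!dy\left(p^2|\phi|^2+|\partial_y\phi|^2\right)=p\,w\,|\phi(0)|^2,
\end{equation}
with $w=\tanh pL$ and $w=\coth pL$ respectively.

Let $w$ and $w^c$ be these functions for $\phi_U$ and $\phi_Q^c$. From Eq.~(\ref{V5}), the quadratic form for their boundary values is
\begin{equation}
\begin{pmatrix}
pw+z_Up^2+\eta^2/z_Q&\ -\eta/z_Q\\
-\eta/z_Q&\ pw^c+1/z_Q
\end{pmatrix}.
\end{equation}
Its determinant, divided by the value at $\eta=0$, is
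\begin{equation}
1+\frac{\eta^2}{(w+z_Up)(1/w^c+z_Qp)}=1+\eta^2G_Q^{b_Q}G_U^{a_U}.
\end{equation}
The function $w^c$ enters inverted, which is why $b=+$ denotes a Dirichlet condition. The other scalar block follows by exchanging $Q$ and $U$.

In the fermion action, $\psi^c$ appears with no $y$ derivative and can be integrated out at each point. The action left for $\psi$ is the scalar action multiplied by $\bar\sigma\cdot p/p^2$. The value $\psi(L)$ is free for $f=+$ and zero for $f=-$. Integrating out the interior then leaves a Weyl fermion $\psi(0)$ with wavefunction factor
\begin{equation}
Z=\frac{w+zp}{p}=\frac{1}{p\,G^f}.
\end{equation}
The two boundary fermions have a Dirac mass $\eta$, so their determinant is $(Z_QZ_Up^2+\eta^2)^2$. Divided by its value at $\eta=0$, this is $(1+\eta^2G_Q^{f_Q}G_U^{f_U})^2$. Adding the logarithms of the three determinants, with a minus sign for the fermions and a factor of three for color, gives Eq.~(\ref{master}).

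From now on we set $z=0$, $x=pL$, $t=\tanh x$ and $c=\coth x$. Restoring the interior determinants, which are $\cosh x$ for mixed conditions and proportional to $\sinh x$ otherwise, the nonzero masses follow from the zeros at $x=imL$ of
\begin{equation}
\begin{array}{ll}
++:&\ \sinh^2x+\eta^2\cosh^2x,\\
--:&\ \cosh^2x+\eta^2\sinh^2x,\\
-+:&\ (1+\eta^2)\sinh x\cosh x .
\end{array}
\end{equation}
This gives Eq.~(\ref{spectrum}). The contribution of one block to the Higgs mass is
\begin{equation}
\label{block}
\delta m_H^2=\frac{3\lambda_t^2\,\sigma}{8\pi^2L^2}\int_0^\infty\!dx\,x^3\,G_QG_U ,
\end{equation}
where the blocks are summed before integrating. Expanding in $e^{-2x}$ gives the integrals we need:
\begin{align}
\int_0^\infty\!\frac{x^3dx}{\sinh^2x}&=\frac32\zeta(3),&
\int_0^\infty\!\frac{2x^2dx}{\sinh2x}&=\frac78\zeta(3),\nonumber\\
\int_0^\infty\!\frac{x^3dx}{\cosh^2x}&=\frac98\zeta(3),&
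\int_0^\infty\!\frac{2x^4dx}{\sinh2x}&=\frac{93}{32}\zeta(5).
\label{integrals}
\end{align}

The sums of $\sigma G_QG_U$ in sectors $A$, $B$ and $C$ are $2t^2-2c^2$, $1+c^2-2t^2$ and $c^2-1$. Hence
\begin{equation}
\delta m_H^2|_{A,B,C}=\frac{9\zeta(3)\lambda_t^2}{32\pi^4R^2}\times(-7,\ 5,\ 2).
\end{equation}
The first entry agrees with Eq.~(23) of \cite{AHNSW}, and the three entries sum to zero.

\subsection{The Singlet Masses}

Now take $\phi_U=s/\sqrt L$ as the background, with $H$ and $Q$ in the loop. A brane chiral multiplet has $G=1/p$ for all three labels. The multiplicity is two, from SU(2). For a doublet of type $(-,+,-)$, the analog of Eq.~(\ref{master}) gives
\begin{align}
\delta m_s^2&=\frac{2\lambda_5^2}{L}\int\!\frac{d^4p}{(2\pi)^4}\,\frac{t+c-2t}{p}\nonumber\\
&=\frac{\lambda_t^2}{4\pi^2L^2}\int_0^\infty\!\frac{2x^2dx}{\sinh2x}
=\frac{K\lambda_t^2}{8\pi^4R^2}.
\end{align}
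For a doublet of type $(+,+,-)$ the result would be twice as large, in agreement with the Yukawa contribution to $m_U^2$ in \cite{BCGH}.

\subsection{Operators on the Distant Brane}

A term $\rho|\phi(L)|^2$ in the Euclidean action changes $w$ to
\begin{equation}
w=\frac{pt+\rho}{p+\rho t}.
\end{equation}
A kinetic term corresponds to $\rho=p^2\delta$ and gives $w=\tanh(pL+{\rm artanh}\,p\delta)$. A large boundary mass $\rho=1/\delta$ gives $w=\coth(pL+{\rm artanh}\,p\delta)$. For fermions, kinetic terms for $\psi$ and for $\psi^c$ give these same two values of $\rho$ once $\psi^c$ is eliminated. To first order, each case amounts to $L\to L+\delta$.

The corresponding variations are $-(\delta/L)\,x/\sinh^2x$ for $c$ and $(\delta/L)\,x/\cosh^2x$ for $t$. We insert them in Eq.~(\ref{block}). For the $++$ and $--$ blocks, integration by parts gives
\begin{equation}
\int_0^\infty\!\frac{x^4c\,dx}{\sinh^2x}=3\zeta(3),\qquad
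\int_0^\infty\!\frac{x^4t\,dx}{\cosh^2x}=\frac94\zeta(3).
\end{equation}
The $-+$ block gives the last integral in Eq.~(\ref{integrals}). This establishes Eq.~(\ref{irrelevant}).

A singlet soft mass corresponds to $\rho=\kappa$ and affects only the $++$ scalar block. With $\xi=\kappa L=m_0^2L^2$, the change in $G_QG_U$ is
\begin{equation}
c\left(\frac{x+\xi t}{xt+\xi}-c\right)=-\frac{\xi}{(xt+\xi)\sinh^2x}.
\end{equation}
Summing over the two hidden sectors,
\begin{equation}
\delta m_H^2=-\frac{3\lambda_t^2m_0^2}{4\pi^2}\int_0^\infty\!\frac{x^3\,dx}{(xt+\xi)\sinh^2x}.
\end{equation}
For small $\xi$, split the integral at $x_0$, with $\sqrt\xi\ll x_0\ll1$. The lower part is $\frac12\ln(x_0^2/\xi)$. In the upper part we can set $\xi=0$. The integrand then has the antiderivative $\ln\sinh x-xc-x^2/(2\sinh^2x)$, which gives $\frac32-\ln2x_0$. The sum is $\frac12(3-\ln4\xi)$, and Eq.~(\ref{soft}) follows.

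\section{Electroweak Couplings of the Light States}

After electroweak breaking the light hidden states acquire small doublet components. At $z=0$ and $m_0=0$ the light scalars have the profiles $\phi_U\propto\cos[\vartheta(1-y/L)]$ and $\phi_Q^c\propto\sin[\vartheta(1-y/L)]$, with equal coefficients. Their doublet fraction is
\begin{equation}
\frac12-\frac{\sin2\vartheta}{4\vartheta}\simeq\frac{\vartheta^2}{3},\qquad \vartheta=\pi Rm_t .
\end{equation}
This is $2\times10^{-3}$ for $1/R=7$ TeV.

The light fermion of sector $C$ has constant profiles with $\psi_Q^c=\eta\psi_U$, so its doublet fraction is $\sin^2\vartheta$. When it is much lighter than the $Z$, it adds $3\sin^4\vartheta\simeq10^{-4}$ of a neutrino species to the $Z$ width. Such decays are studied in \cite{TT2}.

All hidden states whose masses depend on $\eta$ are electrically neutral. The hidden top Yukawa couplings therefore do not contribute to $h\to\gamma\gamma$ at one loop.

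The visible Kaluza-Klein towers are those of \cite{BCGH}, and their tree level effects are the same. The estimate given there, $|T|\simeq16(vR)^2$, is 0.02 for $1/R=7$ TeV. From $m_t=\vartheta/L$, the Higgs coupling to the top quark is rescaled by $\sin2\vartheta/2\vartheta\simeq0.996$. These effects all decouple as $R\to0$ at fixed singlet mass.

\begin{thebibliography}{99}

\bibitem{review} B.~Batell, M.~Low, E.~T.~Neil and C.~B.~Verhaaren, ``Review of Neutral Naturalness,'' arXiv:2203.05531.

\bibitem{twin} Z.~Chacko, H.-S.~Goh and R.~Harnik, ``The Twin Higgs: Natural Electroweak Breaking from Mirror Symmetry,'' hep-ph/0506256.

\bibitem{BCGH} G.~Burdman, Z.~Chacko, H.-S.~Goh and R.~Harnik, ``Folded Supersymmetry and the LEP Paradox,'' hep-ph/0609152.

\bibitem{CL} N.~Craig and H.~K.~Lou, ``Scherk-Schwarz Supersymmetry Breaking in 4D,'' arXiv:1406.4880.

\bibitem{twist} T.~Cohen, N.~Craig, H.~K.~Lou and D.~Pinner, ``Folded Supersymmetry with a Twist,'' arXiv:1508.05396.

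\bibitem{GNT} T.~Gherghetta, M.~Nguyen and Z.~Thomas, ``Neutral Naturalness with Bifundamental Gluinos,'' arXiv:1610.00342.

\bibitem{CEM} N.~Craig, C.~Englert and M.~McCullough, ``A New Probe of Naturalness,'' arXiv:1305.5251.

\bibitem{CLMT} N.~Craig, H.~K.~Lou, M.~McCullough and A.~Thalapillil, ``The Higgs Portal Above Threshold,'' arXiv:1412.0258.

\bibitem{CS} D.~Curtin and P.~Saraswat, ``Towards a No-Lose Theorem for Naturalness,'' arXiv:1509.04284.

\bibitem{TT} H.-C.~Cheng, L.~Li, E.~Salvioni and C.~B.~Verhaaren, ``Singlet Scalar Top Partners from Accidental Supersymmetry,'' arXiv:1803.03651.

\bibitem{TT2} H.-C.~Cheng, L.~Li, E.~Salvioni and C.~B.~Verhaaren, ``Light Hidden Mesons through the Z Portal,'' arXiv:1906.02198.

\bibitem{hyp} T.~Cohen, N.~Craig, G.~F.~Giudice and M.~McCullough, ``The Hyperbolic Higgs,'' arXiv:1803.03647.

\bibitem{LMRT} X.~Lu, H.~Murayama, J.~T.~Ruderman and K.~Tobioka, ``A Natural Higgs Mass in Supersymmetry from Non-Decoupling Effects,'' arXiv:1308.0792.

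\bibitem{AHNSW} N.~Arkani-Hamed, L.~Hall, Y.~Nomura, D.~Smith and N.~Weiner, ``Finite Radiative Electroweak Symmetry Breaking from the Bulk,'' hep-ph/0102090.

\bibitem{AGW} N.~Arkani-Hamed, T.~Gregoire and J.~Wacker, ``Higher Dimensional Supersymmetry in 4D Superspace,'' hep-th/0101233.

\bibitem{SS} J.~Scherk and J.~H.~Schwarz, Phys.\ Lett.\ B {\bf 82}, 60 (1979).

\bibitem{anomaly} N.~Arkani-Hamed, A.~G.~Cohen and H.~Georgi, ``Anomalies on Orbifolds,'' hep-th/0103135; C.~A.~Scrucca, M.~Serone, L.~Silvestrini and F.~Zwirner, ``Anomalies in Orbifold Field Theories,'' hep-th/0110073.

\bibitem{DPQ} A.~Delgado, A.~Pomarol and M.~Quir\'os, ``Supersymmetry and Electroweak Breaking from Extra Dimensions at the TeV Scale,'' hep-ph/9812489.

\bibitem{NDA} Z.~Chacko, M.~A.~Luty and E.~Pont\'on, ``Massive Higher-Dimensional Gauge Fields as Messengers of Supersymmetry Breaking,'' hep-ph/9909248.

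\end{thebibliography}

\end{document}
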